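# Short counting proofs of Tsukamoto's theorems on infinite dimensional fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tsukamoto's formulas for the mean Hausdorff dimension and metric mean dimension of infinite dimensional Bedford–McMullen carpets. The lower bound on mean Hausdorff dimension comes from pigeonholing the fibre sizes, and the upper bound from counting an explicit cover. No limit theorem of probability and no covering theorem is used. We also give short proofs of the other two main theorems of his paper, on self-similar and homogeneous systems.

## 1. Statements and previous work

### Definitions

Let $\sigma$ be a continuous self-map of a nonempty compact metric space $(X,d)$, and put $d_N(x,y)=\max_{0\le n<N}d(\sigma^nx,\sigma^ny)$. Let $\#(E,d_N,\varepsilon)$ be the least number of sets of $d_N$-diameter $<\varepsilon$ that cover $E$. Requiring the sets to be open does not change this number. By subadditivity,
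$$S(\varepsilon):=\lim_{N\to\infty}\frac{\log\#(X,d_N,\varepsilon)}N=\inf_N\frac{\log\#(X,d_N,\varepsilon)}N .$$
The topological entropy is $h_{\rm top}(X,\sigma)=\sup_\varepsilon S(\varepsilon)$. The *metric mean dimensions* $\overline{\mathrm{mdim}}_{\rm M}$ and $\underline{\mathrm{mdim}}_{\rm M}$ [LW] are the upper and lower limits of $S(\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$. Since $S$ is monotone, they can be computed along any geometric sequence of scales.

Let $\mathcal H^s_\varepsilon(X,d_N)$ be the infimum of $\sum_i\operatorname{diam}(E_i,d_N)^s$ over countable covers of $X$ by sets of diameter $<\varepsilon$, with $0^0=1$. Put
$$\dim_{\rm H}(X,d_N,\varepsilon)=\sup\{s\ge0:\mathcal H^s_\varepsilon(X,d_N)\ge1\}.$$
This does not decrease as $\varepsilon$ decreases. The *mean Hausdorff dimensions* [LT] are
$$\overline{\mathrm{mdim}}_{\rm H}=\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac{\dim_{\rm H}(X,d_N,\varepsilon)}N,\qquad
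\underline{\mathrm{mdim}}_{\rm H}=\lim_{\varepsilon\to0}\liminf_{N\to\infty}\frac{\dim_{\rm H}(X,d_N,\varepsilon)}N .$$
We omit the bars when the upper and lower values agree. From $\mathcal H^s_\varepsilon(X,d_N)\le\varepsilon^s\,\#(X,d_N,\varepsilon)$ we get
$$\underline{\mathrm{mdim}}_{\rm H}\le\overline{\mathrm{mdim}}_{\rm H}\le\underline{\mathrm{mdim}}_{\rm M}\le\overline{\mathrm{mdim}}_{\rm M}.\tag{1}$$

Let $\pi:\Omega\to\Omega'$ be a factor map between systems with metrics $d,d'$, and let $0<w\le1$. Its *weighted topological entropy*, introduced in [FH] and used here in the form of [T, §5.1], is
$$h^w_{\rm top}(\pi)=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac1N\log\,\min_{\mathcal V}\sum_{V\in\mathcal V}\#(\pi^{-1}V,d_N,\varepsilon)^w.\tag{2}$$
Here $\mathcal V$ ranges over finite open covers of $\Omega'$ by sets of $d'_N$-diameter $<\varepsilon$. The value does not depend on the metrics.

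### The theorems

In each theorem, $X$ is a space of sequences, $\sigma$ is the shift, and
$$d(x,y)=\sum_{n\ge1}2^{-n}\rho(x_n,y_n).$$
The metric $\rho$ is the maximum metric on $[0,1]^2$ in Theorem A, the usual metric on $\mathbb R$ in Theorem B, and the usual metric on $\mathbb R/\mathbb Z$ in Theorem C.

**Theorem A (carpets; [T, Theorem 5.3]).** *Let $a\ge b\ge2$ be integers, and put $w=\log_ab$, $A=\{0,\dots,a-1\}$, $B=\{0,\dots,b-1\}$. Let $\Omega\subset(A\times B)^{\mathbb N}$ be a nonempty subshift, and let $\pi:\Omega\to\Omega'$ be the projection onto its image in $B^{\mathbb N}$. Then*
$$X=\Big\{\Big(\sum_{m\ge1}\frac{x_m}{a^m},\sum_{m\ge1}\frac{y_m}{b^m}\Big):(x_m,y_m)\in\Omega\text{ for all }m\Big\}\subset([0,1]^2)^{\mathbb N}$$
*satisfies*
$$\mathrm{mdim}_{\rm H}=\frac{h^w_{\rm top}(\pi)}{\log b},\qquad
\mathrm{mdim}_{\rm M}=\frac{h_{\rm top}(\Omega,\sigma)}{\log a}+\Big(\frac1{\log b}-\frac1{\log a}\Big)h_{\rm top}(\Omega',\sigma).$$

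**Theorem B (self-similar systems; [T, Theorem 4.3]).** *Give $\ell^\infty$ the weak-star topology. Let $T$ be a continuous self-map of a compact metrizable space $\Omega$. Let $\alpha:\Omega\to\ell^\infty$ be continuous with $\alpha\circ T=\sigma\circ\alpha$, and let $0<c<1$. Let $X\subset\ell^\infty$ be the nonempty compact $\sigma$-invariant set with $X=\bigcup_{\omega\in\Omega}(cX+\alpha(\omega))$. Then*
$$\mathrm{mdim}_{\rm H}=\mathrm{mdim}_{\rm M}\le\frac{h_{\rm top}(\Omega,T)}{\log(1/c)}.$$

**Theorem C (homogeneous systems; [T, Theorem 3.1]).** *Let $a\ge2$ be an integer, and let $T_a$ be multiplication by $a$ on $(\mathbb R/\mathbb Z)^{\mathbb N}$. Let $X$ be a nonempty closed subset with $\sigma X\subset X$ and $T_aX\subset X$. Then*
$$\mathrm{mdim}_{\rm H}=\mathrm{mdim}_{\rm M}=\frac{h_{\rm top}(X,\sigma,T_a)}{\log a},$$
*where the numerator is the entropy of the $\mathbb N^2$-action, recalled in §5.*

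### Previous proofs

All three theorems are due to Tsukamoto [T]. They are analogues of results of Bedford [Be] and McMullen [M], Falconer [Fa], and Furstenberg [Fu], respectively. His proofs are the simplest previous ones I know.

The hardest statement is the Hausdorff formula in Theorem A. The classical carpet formula does not directly imply it, because the scale $\varepsilon$ is fixed before $N\to\infty$. The proof in [T, §§5.4–5.5] uses McMullen's Bernoulli measure for both bounds:

- The lower bound needs a strong law of large numbers that is uniform in $N$, derived from Kolmogorov's maximal inequality.
- The upper bound needs a scale-selection lemma, an auxiliary product measure on a larger space, and the Vitali covering lemma.

Huo [H] extended Theorem A to sponges, again using a combinatorial lemma together with tools from probability and geometric measure theory. Liu, Pessil, Shi and Śpiewak [LPSS] recently expressed the mean Hausdorff dimension of every full shift through information dimensions, and proved an upper bound for general systems. They use Frostman lemmas and large deviations. Carpet systems need not be full shifts.

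### What is new

The contribution is the proof of Theorem A.

1. **Lower bound.** The fibre sizes of words of length $N$ lie in $[1,a^N]$, so they fall into $N+1$ classes of nearly equal size. Keeping just one class loses a factor $O(N)$, which mean dimension does not detect. On that class, the required estimate holds for every box at every scale. There is no exceptional set to control, so no law of large numbers is needed.
2. **Upper bound.** We write down a finite cover and count it with one inequality. This removes both measures and the Vitali lemma.

Several ingredients are borrowed. Our boxes are the approximate squares of [Be, M]. Comparing averages at depths $M$ and $wM$ is McMullen's idea, and doing so over a bounded range of depths is Tsukamoto's. Subsystems with uniform fibres are a known tool for planar carpets [FJS], where they are found in a high iterate of the system. Here no iteration is needed.

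For Theorems B and C we keep the underlying ideas of [Fa, Fu, T] and shorten the arguments by means of one lemma, which serves all three theorems. No result of [T] is assumed.

## 2. Two preliminaries

Put $\rho_N(x,y)=\max_{1\le n\le N}\rho(x_n,y_n)$. In Theorems A and C we have $\rho\le1$, so the definition of $d$ gives
$$\rho_N\le2d_N,\qquad d_{N-\ell}\le\rho_N+2^{-\ell}\quad(N>\ell\ge0).\tag{3}$$

The following lemma says that losses of size $C^N$ are harmless in lower bounds.

**Lemma.** *Let $0<r<1$ and $\delta,C,h>0$. Suppose the following holds for all large $N$: whenever finitely many sets $E_i$ cover $X$, and $k_i\ge1$ are integers with $\operatorname{diam}(E_i,d_N)<\delta r^{k_i}$, we have*
$$C^N\sum_ie^{-hNk_i}\ge1.$$
*Then $\underline{\mathrm{mdim}}_{\rm H}\ge h/\log(1/r)$.*

*Proof.* Put $t=h/\log(1/r)$ and let $0<s<t$. Choose $0<\varepsilon\le\delta r$ with $C(\delta r)^{-t}\varepsilon^{t-s}\le1$. This choice does not depend on $N$.

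Let $N$ be large, and let $\{E_i\}$ be a countable cover by sets of $d_N$-diameter $<\varepsilon$. Take any numbers $\eta_i$ with $\operatorname{diam}E_i<\eta_i<\varepsilon$, and define $k_i\ge1$ by $\delta r^{k_i+1}<\eta_i\le\delta r^{k_i}$. Enlarge each $E_i$ to an open set of diameter $<\eta_i$, and apply the hypothesis to a finite subcover. Since $e^{-h}=r^t$,
$$1\le C^N\sum_i\Big(\frac{\eta_i}{\delta r}\Big)^{tN}\le\big(C(\delta r)^{-t}\varepsilon^{t-s}\big)^N\sum_i\eta_i^{sN}\le\sum_i\eta_i^{sN}.$$
Taking the infimum over the $\eta_i$ gives $\sum_i(\operatorname{diam}E_i)^{sN}\ge1$. Thus $\dim_{\rm H}(X,d_N,\varepsilon)\ge sN$ for all large $N$. Let $s\to t$. ∎

## 3. Carpets: proof of Theorem A

### 3.1 Words and boxes

For a given $N$, let $D\subset A^N\times B^N$ and $D'\subset B^N$ be the sets of initial words of length $N$ of $\Omega$ and $\Omega'$. Put
$$t(v)=|\{u:(u,v)\in D\}|\in[1,a^N]\quad(v\in D'),\qquad Z_N=\sum_{v\in D'}t(v)^w.$$
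Then
$$H:=h^w_{\rm top}(\pi)=\lim_{N\to\infty}\frac{\log Z_N}N.\tag{4}$$
To see this, give both subshifts the metric $2^{-\min\{n:\,x_n\ne y_n\}}$, and take $\varepsilon=2^{-\ell-1}$ in (2). A set has $d_N$-diameter $<\varepsilon$ exactly when it lies in a cylinder of length $N+\ell$. Since $(x+y)^w\le x^w+y^w$, merging the members of $\mathcal V$ that lie in the same cylinder does not increase the sum. So the minimum is attained by the cover by cylinders, and it equals $Z_{N+\ell}$.

Call a sequence $(u_m,v_m)_{m\ge1}\in D^{\mathbb N}$ a *code* of $z\in X$ if the first $N$ coordinates of $z$ are given by
$$\Big(\sum_mu_ma^{-m},\ \sum_mv_mb^{-m}\Big)\in[0,1]^N\times[0,1]^N.$$
Every point of $X$ has a code, and every sequence in $D^{\mathbb N}$ is a code of some point.

For $M\ge1$ write $M'=\lfloor wM\rfloor$. Since $a^w=b$, we have $b^{-M}\le a^{-M'}<ab^{-M}$. The *$M$-address* of a code is
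$$(u_1,\dots,u_{M'};\,v_1,\dots,v_M).$$
The corresponding *$M$-box* is the nonempty set of points of $X$ that have a code with this address. We count boxes by their addresses. Over each word $(v_1,\dots,v_M)\in(D')^M$ there are exactly $t(v_1)\cdots t(v_{M'})$ of them.

Divide $[0,1]^N\times[0,1]^N$ into closed grid cells, with side $a^{-M'}$ in the first $N$ directions and $b^{-M}$ in the others. Distinct addresses specify distinct cells, and each box projects into its cell. A set of reals of diameter less than the mesh meets at most two closed grid intervals. So (3) gives:

- **(B1)** A set of $d_N$-diameter $<\frac12b^{-M}$ meets at most $4^N$ of the $M$-boxes.
- **(B2)** If $2^{-\ell}\le b^{-M}$ and $N>\ell$, each $M$-box has $d_{N-\ell}$-diameter $<2ab^{-M}$.

### 3.2 Metric mean dimension

There are $|D|^{M'}|D'|^{M-M'}$ boxes of level $M$. With $\ell$ as in (B2),
$$\#(X,d_{N-\ell},2ab^{-M})\le|D|^{M'}|D'|^{M-M'}\le4^N\,\#(X,d_N,\tfrac12b^{-M}).$$
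Take logarithms, divide by $N$, and let $N\to\infty$:
$$S(2ab^{-M})\le M'h_{\rm top}(\Omega,\sigma)+(M-M')h_{\rm top}(\Omega',\sigma)\le\log4+S(\tfrac12b^{-M}).$$
Dividing by $M\log b$ and letting $M\to\infty$ gives the formula for $\mathrm{mdim}_{\rm M}$.

### 3.3 Mean Hausdorff dimension: lower bound

We may assume $H>0$. Fix $0<h<H$. Partition $D'$ into the classes
$$V_j=\{v\in D':a^j\le t(v)<a^{j+1}\},\qquad0\le j\le N.$$
Then $Z_N\le\sum_j|V_j|\,b^{j+1}$. By (4), for each large $N$ there is a $j$ with
$$|V_j|\,b^j\ge\frac{Z_N}{b(N+1)}\ge e^{hN}.$$

Choose a code at random, independently for each $m$: take $v_m$ uniformly in $V_j$, and then $u_m$ uniformly among its $t(v_m)\ge a^j$ possible values. Any given $M$-address occurs with probability at most
$$|V_j|^{-M}a^{-jM'}\le a^j\big(|V_j|\,b^j\big)^{-M}\le a^Ne^{-hNM}.$$

Suppose that finitely many sets $E_i$ cover $X$, with $\operatorname{diam}(E_i,d_N)<\frac12b^{-k_i}$. Every code is a code of a point in some $E_i$. Its $k_i$-address is then one of the at most $4^N$ addresses whose boxes meet $E_i$, by (B1). The union bound gives
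$$1\le(4a)^N\sum_ie^{-hNk_i}.$$
The Lemma yields $\underline{\mathrm{mdim}}_{\rm H}\ge h/\log b$. Let $h\to H$.

### 3.4 Mean Hausdorff dimension: upper bound

Fix $\gamma>0$ and $0<\varepsilon<1$, and put $s=H/\log b+3\gamma$. Choose an integer $K\ge1/\gamma$ so large that
$$2ab^{-K}<\varepsilon,\qquad(2a)^sb^{-\gamma K}\le\tfrac12.$$
Put $M_0=K$ and $M_i=\lceil M_{i-1}/w\rceil$ for $1\le i\le K$. Since $0<w\le1$, we have $M_i'=M_{i-1}\le M_i$. Fix $\ell$ with $2^{-\ell}\le b^{-M_K}$. None of these choices depends on $N$.

*The cover.* For a code, consider the geometric means
$$g_M=\big(t(v_1)\cdots t(v_M)\big)^{1/M}\in[1,a^N].$$
For $M\in\{M_1,\dots,M_K\}$, call the word $(v_1,\dots,v_M)$, and each $M$-box over it, *good* if
$$g_{M'}\le a^{N/K}g_M.$$
For any code, the $K$ ratios $g_{M_{i-1}}/g_{M_i}$ have product $g_{M_0}/g_{M_K}\le a^N$. So one of them is at most $a^{N/K}$. Hence the good boxes cover $X$.

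*The count.* The number of $M$-boxes over a good word is
$$g_{M'}^{M'}\le g_{M'}^{wM}\le\big(a^{N/K}g_M\big)^{wM}=b^{NM/K}\,t(v_1)^w\cdots t(v_M)^w.$$
Sum the right side over all words in $(D')^M$. The number of good $M$-boxes is therefore at most $(b^{N/K}Z_N)^M$. By (4) and $1/K\le\gamma$, this is at most $b^{(s-\gamma)NM}$ for large $N$.

By (B2), for all large $N$,
$$\mathcal H^{sN}_\varepsilon(X,d_{N-\ell})\le\sum_{i=1}^Kb^{(s-\gamma)NM_i}\big(2ab^{-M_i}\big)^{sN}=\sum_{i=1}^K\big((2a)^sb^{-\gamma M_i}\big)^N\le K2^{-N}<1.$$
So $\dim_{\rm H}(X,d_{N-\ell},\varepsilon)\le sN$. Divide by $N-\ell$ and let $N\to\infty$, then $\varepsilon\to0$, then $\gamma\to0$. This gives $\overline{\mathrm{mdim}}_{\rm H}\le H/\log b$ and proves Theorem A. ∎

## 4. Self-similar systems: proof of Theorem B

Weak-star compact subsets of $\ell^\infty$ are bounded, and $d$ induces their topology. Choose $R>0$ with $\|x\|_\infty\le R$ on $X$. The metric $d_N$ comes from a norm $\|\cdot\|_N\le\|\cdot\|_\infty$.

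Put $G=\alpha(\Omega)$. Fix an integer $q\ge1$ and let $r=c^q$. Iterating $X=G+cX$ gives
$$X=G_q+rX,\qquad\text{where }G_q=G+cG+\dots+c^{q-1}G\text{ is compact.}\tag{5}$$

**Equality of the dimensions.** Given $N$, let $F\subset G_q$ be a maximal set with pairwise $d_N$-distances at least $3Rr$. It is finite. By (5), every point of $X$ lies within $4Rr$ of $F$, so
$$|F|\ge\#(X,d_N,9Rr)\ge e^{hN},\qquad h:=S(9Rr).$$

Suppose that finitely many sets $E_i$ cover $X$, with $\operatorname{diam}(E_i,d_N)<Rr^{k_i}$. Let $k=\max_ik_i$ and fix $x_0\in X$. To each word $f\in F^k$ attach the point
$$z(f)=f_1+rf_2+\dots+r^{k-1}f_k+r^kx_0\in X.$$
If $f$ and $f'$ first differ at place $m$, then for some $x,x'\in X$,
$$\|z(f)-z(f')\|_N=r^{m-1}\|f_m-f'_m+r(x-x')\|_N\ge r^{m-1}(3Rr-2Rr)=Rr^m.$$
So all words with $z(f)\in E_i$ share their first $k_i$ letters. They form a fraction at most $|F|^{-k_i}$ of $F^k$. Therefore
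$$1\le\sum_i|F|^{-k_i}\le\sum_ie^{-hNk_i}.$$
The Lemma gives
$$\underline{\mathrm{mdim}}_{\rm H}\ge\frac{S(9Rc^q)}{q\log(1/c)},$$
an inequality that is trivial if $h=0$. The upper limit of the right side as $q\to\infty$ is $\overline{\mathrm{mdim}}_{\rm M}$. So all four quantities in (1) agree.

**The entropy bound.** Cover $G$ by $n=\#(G,d_N,r)$ sets of diameter $<r$. Let $U_0,\dots,U_{q-1}$ range over this cover. By (5), the $n^q$ sets
$$U_0+cU_1+\dots+c^{q-1}U_{q-1}+rX$$
cover $X$. Their diameters are less than $Lr$, where $L=(1-c)^{-1}+2R$. Since $(G,\sigma)$ is a factor of $(\Omega,T)$,
$$S(Lc^q)\le q\,h_{\rm top}(G,\sigma)\le q\,h_{\rm top}(\Omega,T).$$
Divide by $q\log(1/c)$ and let $q\to\infty$. ∎

## 5. Homogeneous systems: proof of Theorem C

Put
$$d_{N,k}(x,y)=\max_{0\le m<k}d_N(T_a^mx,T_a^my),\qquad P_\delta(N,k)=\#(X,d_{N,k},\delta).$$
The function $\log P_\delta$ is subadditive in each variable. So the joint and iterated limits of $(Nk)^{-1}\log P_\delta(N,k)$ all equal its infimum, which we call $h_\delta$. By definition, $h_{\rm top}(X,\sigma,T_a)=\sup_{\delta>0}h_\delta$.

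**Lower bound.** We may assume that the entropy is positive. Fix $\delta$ and $h$ with $0<h<h_\delta$. Suppose that finitely many sets $E_i$ cover $X$, with $\operatorname{diam}(E_i,d_N)<\delta a^{-k_i}$. Since $T_a$ is $a$-Lipschitz for $d_N$, each $E_i$ has $d_{N,k_i}$-diameter $<\delta$.

For $k>\max_ik_i$, intersect each $E_i$ with the $T_a^{k_i}$-preimages of the members of an optimal cover for $d_{N,k-k_i}$. This shows that
$$P_\delta(N,k)\le\sum_iP_\delta(N,k-k_i).$$
If $\sum_ie^{-hNk_i}\le1$, induction on $k$ would give $P_\delta(N,k)=O(e^{hNk})$ as $k\to\infty$. That contradicts $P_\delta(N,k)\ge e^{h_\delta Nk}$. So the sum exceeds $1$, and the Lemma gives $\underline{\mathrm{mdim}}_{\rm H}\ge h/\log a$. Take the supremum over $h$ and $\delta$.

**Upper bound.** This step is the same as in [T]. On the circle, $\rho(au,av)=a\rho(u,v)$ whenever $\rho(u,v)\le1/(2a)$. Put $\delta=1/(4a)$. If $d_{N,k}(x,y)<\delta$, then (3) gives $\rho_N(T_a^mx,T_a^my)<1/(2a)$ for $0\le m<k$. Hence $\rho_N(x,y)<\frac12a^{-k}$.

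Choose $\ell$ with $2^{-\ell}<\frac12a^{-k}$. By (3) again, $\#(X,d_{N-\ell},a^{-k})\le P_\delta(N,k)$. Therefore
$$\overline{\mathrm{mdim}}_{\rm M}=\limsup_{k\to\infty}\frac{S(a^{-k})}{k\log a}\le\frac{h_\delta}{\log a}\le\frac{h_{\rm top}(X,\sigma,T_a)}{\log a}.$$
Together with (1), this proves Theorem C. ∎
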